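\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\noindent{\scshape Proof.}}{\hspace*{2mm}$\square$\par\medskip}
\newenvironment{demo}[1]{\medskip\noindent{\scshape Proof of #1.}}{\hspace*{2mm}$\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\poisson}{Poisson}

\title{A short proof of pathogen extinction in the \\ one-dimensional generalized stacked contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized stacked contact process models a population of hosts together with a symbiont that changes their birth rate and is passed both to offspring and to neighbors.
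Foxall and Lanchier proved that in one dimension, when healthy hosts are supercritical, infected hosts are subcritical and there is no recovery, the healthy hosts survive and the pathogen dies out, however large the infection rate.
We give a short proof of this theorem.
The descendants of one infected host can transmit the pathogen to healthy hosts across at most two edges, and a single drift inequality turns this fact into exponentially fast extinction.
No estimate on the gaps between the two types and no restart construction is needed.
The proof also recovers the exponentially growing pathogen-free region, the linear expansion of the healthy hosts and the complete convergence theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The stacked contact process was proposed by Court, Blythe and Allen~\cite{CBA} as a spatial model of hosts and symbionts, and was analyzed by Lanchier and Zhang~\cite{LZ}.
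This paper deals with the extension due to Foxall and Lanchier~\cite{FL}, where the birth rate of a host depends on whether it carries the symbiont.
A configuration~$\xi : \Z^d \to \{0, 1, 2\}$ declares each site to be empty~(0), occupied by a healthy host~(1) or occupied by an infected host~(2).
With~$f_i (x, \xi)$ the fraction of the~$2d$ nearest neighbors of~$x$ that are in state~$i$, the process~$\xi_t$ flips at~$x$ as follows:
\begin{equation}
\label{eq:rates}
\begin{array}{rclcrcl}
 0 \ \to \ 1 & \hbox{at rate} & \lambda_{10} \,f_1 (x, \xi) & \quad & 1 \ \to \ 0 & \hbox{at rate} & 1 \\[2pt]
 0 \ \to \ 2 & \hbox{at rate} & \lambda_{20} \,f_2 (x, \xi) & \quad & 2 \ \to \ 0 & \hbox{at rate} & 1 \\[2pt]
 1 \ \to \ 2 & \hbox{at rate} & \lambda_{21} \,f_2 (x, \xi) & \quad & 2 \ \to \ 1 & \hbox{at rate} & \delta.
\end{array}
\end{equation}
The parameters are the birth rates~$\lambda_{10}$ and~$\lambda_{20}$, the infection rate~$\lambda_{21}$ and the recovery rate~$\delta$, all finite and nonnegative.
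The symbiont is called a pathogen if~$\lambda_{20} < \lambda_{10}$.

\medskip
\noindent {\bf The one-dimensional process.}
Write~$\lambda_c$ for the critical birth rate of the basic contact process, which is what~\eqref{eq:rates} becomes in the absence of~2s.
When healthy hosts are supercritical and infected hosts are subcritical, the mean-field model has coexistence for large~$\lambda_{21}$.
The main theorem of~\cite{FL}, numbered Theorem~2 there, says that this never happens on the line.

\begin{theorem}[Foxall and Lanchier] --
\label{th:main}
Let~$d = 1$, $\delta = 0$ and~$\lambda_{20} < \lambda_c < \lambda_{10}$, and let~$\lambda_{21}$ be arbitrary.
If~$\xi_0$ contains infinitely many~1s then, for every~$x \in \Z$,
$$ \liminf_{t \to \infty} \,P (\xi_t (x) = 1) > 0 \quad \hbox{and} \quad \lim_{t \to \infty} \,P (\xi_t (x) = 2) = 0. $$
\end{theorem}

These conditions on the parameters are in force throughout.
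We also prove the two pathwise statements that accompany the theorem in~\cite{FL}, for an arbitrary initial configuration.
The first is that, for a constant~$a > 0$ depending only on the parameters and for every~$x$,
\begin{equation}
\label{eq:part1}
 P (\xi_t \ \hbox{has no 2 in} \ [x - e^{at}, x + e^{at}] \ \hbox{for all large} \ t) = 1.
\end{equation}
For the second, let~$S$ be the event that there are~1s at all times; it has probability one if~$\xi_0$ contains infinitely many~1s.
Let~$\zeta_t$ be the contact process with birth rate~$\lambda_{10}$ and all sites initially occupied, and let~$\alpha > 0$ be its edge speed.
Under the coupling of Section~\ref{sec:GR}, almost surely on~$S$, there are a space-time point~$(X, T)$ and sites~$\ell_t \leq r_t$, $t \geq T$, with~$\ell_T = r_T = X$ and
\begin{equation}
\label{eq:part2}
 \ell_t / t \to - \alpha, \qquad r_t / t \to \alpha, \qquad \xi_t = \zeta_t \ \hbox{on} \ [\ell_t, r_t] \ \hbox{for all} \ t \geq T.
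\end{equation}
Complete convergence follows.
Below, $\nu$ is the upper invariant measure of~$\zeta_t$ and~$\delta_{\mathbf 0}$ is the point mass at the empty configuration~$\mathbf 0$.

\begin{corollary} --
\label{cor:cc}
For every initial distribution, the law of~$\xi_t$ converges weakly to
$$ (1 - P (S)) \,\delta_{\mathbf 0} + P (S) \,\nu. $$
\end{corollary}

This is the corollary in~\cite{FL}, in whose arXiv version the two weights are printed in the opposite order.
We will see that~$P (S) > 0$ as soon as there is one healthy host, so one is in fact enough for the conclusion of Theorem~\ref{th:main}.

\medskip
\noindent {\bf Relation to earlier work.}
The core of the problem is to show that the descendants of an infected host die out exponentially fast.
In~\cite{FL}, this is done by following the gaps that separate them from the surrounding hosts.
Time is cut into alternating periods of contact and separation, the retreat of a subcritical edge is compared with the advance of a supercritical one, and the tail estimates for the different periods are assembled by a restart argument.
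Here, all of this is replaced by the drift computation in Proposition~\ref{prop:family}.
In the remainder of the proof, one union bound supplies all the spatial estimates, and L\'evy's zero-one law takes the place of a second restart argument.

Several ideas are kept from~\cite{FL}: splitting the~2s according to their ancestor, the observation in Lemma~\ref{lem:interval}, clearing an interval around a healthy host, and the final use of Durrett's coupling~\cite{D}.
No result of~\cite{FL} is assumed.

The closest precedent for our main step is due to Durrett and Schinazi~\cite{DS}, who showed that a subcritical contact process on~$\Z$ still dies out when the birth rate across its two outer edges is raised arbitrarily.
Proposition~\ref{prop:family} is a quantitative form of the same principle, proved directly and for boundary rates that depend on the surrounding configuration.
Related one-dimensional results are the exponential decay obtained by Tzioufas~\cite{T} when first infections have their own rate, and the complete convergence theorem of Andjel and Schinazi~\cite{AS} for an epidemic in which infected individuals do not reproduce.
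The drift method is the classical one of Foster and Lyapunov, and Swart~\cite{S} also uses a function built from one contact process to study a perturbed dynamics.

\section{Graphical representation}
\label{sec:GR}

All processes are built from the independent Poisson marks listed in Table~\ref{tab:marks}, following Harris~\cite{H}.
Up to any finite time, the edges that carry no arrow cut~$\Z$ into finite intervals, each containing finitely many marks.
We can therefore construct the process, and argue by induction, one mark at a time.
Let~$\F_t$ be generated by~$\xi_0$ and the marks up to time~$t$.

\begin{table}[ht]
\centering
\begin{tabular}{ccl}
\hline \noalign{\smallskip}
mark & rate & effect \\
\noalign{\smallskip} \hline \noalign{\smallskip}
1-arrow from $x$ to $y$ & $(\lambda_{10} - \lambda_{20}) / 2$ & a 1 at $x$ puts a 1 at $y$ if $y$ is empty \\[2pt]
2-arrow from $x$ to $y$ & $\lambda_{20} / 2$ & a host at $x$ puts its own type at $y$ if $y$ is empty \\[2pt]
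3-arrow from $x$ to $y$ & $\lambda_{21} / 2$ & a 2 at $x$ turns a 1 at $y$ into a 2 \\[2pt]
death mark at $x$ & $1$ & $x$ becomes empty \\
\noalign{\smallskip} \hline
\end{tabular}
\caption{The marks attached to each site~$x$ and each ordered pair of neighbors~$(x, y)$.}
\label{tab:marks}
\end{table}

Arrows leave a site at total rate~$\beta = \lambda_{10} + \lambda_{21}$.
Let~$I_t^x$ be the set of sites that can be reached from~$(x, 0)$ by time~$t$, moving forward in time, using arrows of any type and ignoring death marks.
This is an interval containing~$x$ whose endpoints move outward according to Poisson processes with rate~$\beta / 2$.
Right endpoints use only the arrows pointing right and left endpoints only those pointing left, so the former are independent of the latter.
By the exponential Markov inequality,
\begin{equation}
\label{eq:speed}
 P (I_t^x \cap I_t^y \neq \varnothing) = P (\poisson (\beta t) \geq |x - y|) \leq e^{2 \beta t - |x - y|}.
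\end{equation}

The marks also define two contact processes, which we identify with their sets of occupied sites.
Let~$\eta_t^A$ be the set of sites reached at time~$t$ from~$A \times \{0\}$ by paths that use 2-arrows and avoid death marks.
Let~$\zeta_t^{A, s}$ be the set reached at time~$t$ from~$A \times \{s\}$ by paths that use 1-arrows and 2-arrows and avoid death marks, and put~$\zeta_t = \zeta_t^{\Z, 0}$.
The birth rates of~$\eta$ and~$\zeta$ are~$\lambda_{20}$ and~$\lambda_{10}$, respectively.
We need two classical facts about the basic contact process.
\begin{itemize}
\item[(a)] \emph{Subcritical phase} (\cite{BG}; see also~\cite[Theorem~1.2]{AJ}). Since~$\lambda_{20} < \lambda_c$,
$$ \chi = \int_0^{\infty} E \,|\eta_t^{\{0\}}| \,dt < \infty. $$
\item[(b)] \emph{Supercritical phase} (\cite{D}; see also~\cite[Sections~VI.1--2]{L}).
Since~$\lambda_{10} > \lambda_c$, the process~$\zeta_t^{\{x\}, s}$ survives with probability~$\theta > 0$.
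Almost surely on survival, its leftmost and rightmost sites~$\ell_t$ and~$r_t$ satisfy~$- \ell_t / t \to \alpha$ and~$r_t / t \to \alpha$, where~$\alpha > 0$, and
$$ \zeta_t^{\{x\}, s} = \zeta_t^{\Z, s} \cap [\ell_t, r_t] \quad \hbox{for all} \quad t \geq s. $$
Moreover, the law of~$\zeta_t$ converges weakly to~$\nu$, under which each site is occupied with probability~$\theta$.
\end{itemize}
The proof in~\cite{FL} rests on the same background, with subcritical decay used in the form of an edge estimate in place of~(a).

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

The proof has three steps.
Proposition~\ref{prop:family} shows that the descendants of a~2 die out exponentially fast.
Summing over the initial~2s, Proposition~\ref{prop:cone} deduces that the interval~$I_t^x$ is soon free of pathogens forever.
Proposition~\ref{prop:source} uses this to find a healthy host whose offspring survive and never meet the pathogen.
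All constants depend only on~$\lambda_{10}$, $\lambda_{20}$ and~$\lambda_{21}$.

Label each initial~2 with its position, and give each new~2 the label of the host that gave birth to it or infected it.
When~$\xi_0 (y) = 2$, the \emph{family}~$A_t^y$ is the set of sites that hold a~2 with label~$y$ at time~$t$.
Every~2 belongs to a family, $A_t^y \subset I_t^y$, and an empty family stays empty.

\begin{lemma} --
\label{lem:interval}
The interval~$[\min A_t^y, \max A_t^y]$ never contains a~1.
In particular, a family infects healthy hosts at total rate at most~$\lambda_{21}$.
\end{lemma}
\begin{proof}
The first claim holds at time zero, and we check that each transition preserves it.
A death creates no~1 and cannot enlarge the interval.
A new member of the family is adjacent to an old one, so the creation of a~2 adds to the interval at most the site of that~2.
Finally, an empty site of the interval is not an endpoint, so both of its neighbors are in the interval and no~1 can be born there.
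It follows that the family can only infect across the two edges leaving the interval, and each of them carries outward 3-arrows at rate~$\lambda_{21} / 2$.
\end{proof}

Thus, apart from some suppressed births, a family is a subcritical contact process with immigration at a bounded rate.
When the family is large, subcriticality outweighs the immigration, and when it is small, it has a good chance of dying out at once.
The Lyapunov function in the next proof has one term for each effect.

\begin{proposition} --
\label{prop:family}
There is~$M < \infty$ such that, for every configuration with~$\xi_0 (y) = 2$,
$$ P (A_t^y \neq \varnothing) \leq E \,|A_t^y| \leq M e^{- t / (2M)} \quad \hbox{for all} \quad t \geq 0. $$
\end{proposition}
\begin{proof}
Let~$\ep = 1 / (1 + \beta)$ and, for a finite set~$A$ with~$n$ elements, define
$$ h (A) = \int_0^{\infty} E \,|\eta_t^A| \,dt \qquad \hbox{and} \qquad g (A) = \sum_{0 \leq k < n} \ep^k. $$
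Since~$\eta_t^{A \cup \{x\}} = \eta_t^A \cup \eta_t^{\{x\}}$ and~$E \,|\eta_t^A| \geq n e^{-t}$, fact~(a) gives
\begin{equation}
\label{eq:h-bounds}
 0 \leq h (A \cup \{x\}) - h (A) \leq \chi \qquad \hbox{and} \qquad n \leq h (A) \leq \chi n.
\end{equation}
Let~$q (A, B)$ be the jump rates of~$\eta$ and~$q (A) = \sum_B q (A, B)$.
For~$n \geq 1$, conditioning on the first jump shows that~$h (A) = n / q (A) + \sum_B q (A, B) \,h (B) / q (A)$, that is,
\begin{equation}
\label{eq:h-drift}
 \sum_B \,q (A, B) \,(h (B) - h (A)) = - n.
\end{equation}

Now let~$L$ be the generator of the pair~$(\xi_t, A_t^y)$, evaluated at a state in which the family is~$A$ and~$n \geq 1$.
The family has the same deaths as~$\eta$.
It has the same births, except that those onto sites held by other hosts are suppressed, which by~\eqref{eq:h-bounds} can only lower the drift of~$h$.
Its remaining transitions are infections, which occur at total rate at most~$\lambda_{21}$ by Lemma~\ref{lem:interval} and increase~$h$ by at most~$\chi$.
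Hence~\eqref{eq:h-drift} gives
$$ Lh \leq - n + \lambda_{21} \chi. $$
Also, the size of the family goes down by one at rate~$n$ and up by one at rate at most~$\beta n$, so
$$ Lg \leq - n \ep^{n - 1} + \beta n \ep^n = - n \ep^n. $$
Put~$N = 2 \lambda_{21} \chi$, $K = N \ep^{-N}$ and~$V = h + Kg$. Then
\begin{equation}
\label{eq:drift}
 LV \leq - n + N / 2 - K n \ep^n \leq - n / 2,
\end{equation}
because~$N / 2 \leq n / 2$ when~$n \geq N$, while~$K n \ep^n \geq N$ when~$1 \leq n < N$.
With~$M = \chi + K$, we have~$n \leq V \leq Mn$ and therefore~$LV \leq - V / (2M)$.
This also holds for~$A = \varnothing$, where both sides vanish.

Until the first time~$\tau_k$ at which the family has~$k$ members, both~$V$ and the jump rate of the family are bounded.
Dynkin's formula then gives
$$ E \big[ e^{(t \wedge \tau_k) / (2M)} \,V (A_{t \wedge \tau_k}^y) \big] \leq V (\{y\}) \leq M. $$
Since~$A_t^y \subset I_t^y$, we have~$\tau_k \to \infty$, and the result follows from Fatou's lemma and~$|A| \leq V (A)$.
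\end{proof}

To reach the interval~$I_s^x$, a family that starts far from~$x$ must either live long or be helped by unusually many arrows.
This gives the only spatial estimate that we need.
Let~$D (x) \in [0, \infty]$ be the distance from~$x$ to the nearest~2 in~$\xi_0$.

\begin{proposition} --
\label{prop:cone}
There are~$c, C > 0$ such that, for all~$\xi_0$, $x$ and~$t \geq 0$,
$$ P (\xi_s \ \hbox{has a 2 in} \ I_s^x \ \hbox{for some} \ s \geq t) \leq C e^{- c (t + D (x))}. $$
\end{proposition}
\begin{proof}
Fix~$y$ with~$\xi_0 (y) = 2$ and let~$u = \max (t, |x - y| / (4 \beta))$.
Suppose that~$A_s^y$ meets~$I_s^x$ at some time~$s \geq t$.
If~$s \geq u$ then~$A_u^y \neq \varnothing$.
If~$s < u$ then~$|x - y| = 4 \beta u$ and~$I_u^x \cap I_u^y \neq \varnothing$.
By Proposition~\ref{prop:family} and~\eqref{eq:speed},
$$ P (A_s^y \cap I_s^x \neq \varnothing \ \hbox{for some} \ s \geq t) \leq M e^{- u / (2M)} + e^{- 2 \beta u}. $$
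As~$u \geq t / 2 + |x - y| / (8 \beta)$, the right-hand side is at most~$(M + 1) \,e^{- c (t + |x - y|)}$ for some~$c > 0$.
Now sum over the initial~2s, all of which satisfy~$|x - y| \geq D (x)$.
\end{proof}

\begin{demo}{\eqref{eq:part1}}
Since~$z \in I_s^z$, Proposition~\ref{prop:cone} shows that, for every site~$z$,
\begin{equation}
\label{eq:site}
 P (\xi_s (z) = 2 \ \hbox{for some} \ s \geq t) \leq C e^{-ct}.
\end{equation}
The probability that some site within distance~$e^{c (n + 1) / 2}$ of~$x$ holds a~2 at some time~$s \geq n$ is thus at most~$(2 e^{c (n + 1) / 2} + 1) \,C e^{-cn}$.
This is summable in~$n$, so the Borel--Cantelli lemma gives~\eqref{eq:part1} with~$a = c / 2$.
\end{demo}

We turn to the healthy hosts.
Let~$S_t$ be the event that~$\xi_t$ contains a~1.
Since~$\delta = 0$, these events decrease to~$S$.
Call a point~$(x, m) \in \Z \times \N$ a \emph{source} if
$$ \varnothing \neq \zeta_t^{\{x\}, m} \subset \{z : \xi_t (z) = 1\} \quad \hbox{for all} \quad t \geq m. $$

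\begin{proposition} --
\label{prop:source}
There is~$p > 0$ such that~$(x, 1)$ is a source with probability at least~$p$ whenever~$\xi_0 (x) = 1$.
Moreover, almost surely on~$S$, there are sources at arbitrarily large times.
\end{proposition}
\begin{proof}
Fix an integer~$R \geq 1$ with~$C e^{-cR} \leq \theta / 2$, and assume first that~$\xi_0 (x) = 1$ and~$D (x) \geq R$.
By~(b) and Proposition~\ref{prop:cone} with~$t = 0$, there is probability at least~$\theta / 2$ that~$\zeta^{\{x\}, 0}$ survives and that~$I_s^x$ contains no~2 at any time~$s$.
On this event, $(x, 0)$ is a source.
Indeed, follow a path from~$(x, 0)$ that uses 1-arrows and 2-arrows and avoids death marks.
It lies in~$I_s^x$ at each time~$s$, so it never meets a~2.
A~1 on the path therefore remains a~1 until the next arrow of the path.
Just after that arrow the target site is occupied, and hence in state~1.
By induction, the whole path is in state~1.

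Now assume only that~$\xi_0 (x) = 1$.
Consider the event that, during the time interval~$[0, 1]$, no arrow points to a site of~$[x - R, x + R]$ and~$x$ is the only site of this interval without a death mark.
Its probability~$p_0 > 0$ depends on neither~$x$ nor~$\xi_0$.
On this event, at time one, there is a~1 at~$x$ and no other host within distance~$R$.
The Markov property gives the first claim with~$p = p_0 \theta / 2$.

Finally, let~$G_k$ be the event that there is a source~$(x, m)$ with~$m \geq k$.
By the first claim and the Markov property, $P (G_k \,| \,\F_n) \geq p$ on~$S_n$ for all integers~$n \geq k$.
By L\'evy's zero-one law, $P (G_k \,| \,\F_n) \to \ind_{G_k}$ almost surely, so each~$G_k$ occurs almost surely on~$S$.
\end{proof}

It remains to squeeze the process between two contact processes started at the time of a source.

\begin{demo}{\eqref{eq:part2}}
Let~$(X, T)$ be a source, and let~$\ell_t$ and~$r_t$ be the leftmost and rightmost sites of~$\zeta_t^{\{X\}, T}$.
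An empty site can only become occupied through a 1-arrow or a 2-arrow from an occupied site.
Therefore, for all~$0 \leq k \leq T \leq t$,
$$ \zeta_t^{\{X\}, T} \subset \{z : \xi_t (z) = 1\} \subset \{z : \xi_t (z) \neq 0\} \subset \zeta_t^{\Z, k} \subset \zeta_t^{\Z, T}. $$
Almost surely, the pathwise statements in~(b) hold for all of the countably many starting points in~$\Z \times \N$ at once, so they apply to~$(X, T)$.
They give the limits of~$\ell_t / t$ and~$r_t / t$, and show that the first and last sets above agree on~$[\ell_t, r_t]$.
All five sets then agree there, so that
\begin{equation}
\label{eq:coupling}
 \xi_t = \zeta_t^{\Z, k} \ \hbox{on} \ [\ell_t, r_t] \quad \hbox{for all} \quad 0 \leq k \leq T \leq t.
\end{equation}
Since a source exists almost surely on~$S$, the case~$k = 0$ proves~\eqref{eq:part2}.
\end{demo}

\begin{demo}{Theorem~\ref{th:main}}
The statement about the~2s follows from~\eqref{eq:site}.
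An initial~1 is still a~1 at time~$n$ if its site has received no death mark and no 3-arrow by then.
For distinct sites, these events are independent and have the same positive probability.
With infinitely many initial~1s, we get~$P (S_n) = 1$ for all~$n$, and so~$P (S) = 1$.
By~\eqref{eq:part2}, almost surely~$\xi_t (x) = \zeta_t (x)$ for all large~$t$, whence
$$ \lim_{t \to \infty} P (\xi_t (x) = 1) = \lim_{t \to \infty} P (\zeta_t (x) = 1) = \theta > 0, $$
as required.
\end{demo}

\begin{demo}{Corollary~\ref{cor:cc}}
Let~$\phi$ be a function of finitely many sites with values in~$[0, 1]$, and fix~$k \in \N$.
Almost surely on~$S$, there is a source with~$T \geq k$, so~\eqref{eq:coupling} gives~$\phi (\xi_t) = \phi (\zeta_t^{\Z, k})$ for all large~$t$.
Almost surely on the complement of~$S_k$, we have~$\phi (\xi_t) = \phi (\mathbf 0)$ for all large~$t$, by~\eqref{eq:part1}.
Since~$\zeta_t^{\Z, k}$ is independent of~$S_k \in \F_k$ and its law converges to~$\nu$,
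$$ \limsup_{t \to \infty} \,\Big| E \,\phi (\xi_t) - P (S_k) \int \phi \,d\nu - (1 - P (S_k)) \,\phi (\mathbf 0) \Big| \leq P (S_k \setminus S). $$
Letting~$k \to \infty$ gives the result.
\end{demo}

\end{document}
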